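\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CDAWG}{\mathit{CDAWG}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}:}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Linear-size CDAWGs with one extra word per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takagi, Goto, Fujishige, Inenaga and Arimura turned the \emph{compact directed acyclic word graph} (\emph{CDAWG}) of a text $T$ of length $n$ into a self-index of $O(\tilde e_T\log n)$ bits. It finds the $\occ$ occurrences of a pattern of length $m$ in $O(m\log\sigma+\occ)$ time, and extracts $m$ consecutive letters in $O(m+\log n)$ time. Here $\sigma$ is the alphabet size and $\tilde e_T$ counts the left and right extensions of maximal repeats.
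We give a short proof of their main theorem that needs no procedure for decoding edge labels. Each edge keeps the first $\lceil\log_\sigma n\rceil$ letters of its label in $O(1)$ words. A comparison that goes beyond these letters is long enough to pay for an ordinary substring extraction, so the classical CDAWG search runs unchanged.
The proof also gives better bounds. The index takes $O(e^r_T)$ words, where $e^r_T\le\tilde e_T$ counts right extensions only. It is built in $O(e^r_T)$ time from the CDAWG and in $O(n)$ time from $T$.
\end{abstract}

\section{Introduction}

\runin{Background}
A \emph{self-index} replaces a text $T$ by a data structure with two operations: \texttt{find} lists the occurrences of a pattern, and \texttt{extract} returns a substring given by its positions. For a highly repetitive text, the size of the index should depend on a measure of repetitiveness rather than on the length $n$.

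\runin{Repetition-aware indexes from CDAWGs}
One such measure is the number $e^r_T$ of edges of the CDAWG of $T$~\cite{blumer,composite}. The CDAWG answers \texttt{find} in $O(m\log\sigma+\occ)$ time, but its edge labels are pointers into $T$. Takagi \emph{et al.}~\cite{takagi} showed that the text can be dropped at no loss in search time. Their \emph{linear-size CDAWG} (L-CDAWG) takes $O(\tilde e_T)$ words and also answers \texttt{extract} in $O(m+\log n)$ time. It is built in $O(\tilde e_T\log\sigma)$ time from the CDAWG, and in $O(n+\tilde e_T\log\sigma)$ time from $T$.

\runin{Previous approaches}
The known bounds for \texttt{extract} rest on random access to a grammar, due to Bille \emph{et al.}~\cite{bille}. For \texttt{find}, each earlier proof adds a second decoding mechanism.
\begin{itemize}
\item Takagi \emph{et al.}~\cite{takagi}, following linear-size suffix tries~\cite{lst}, insert non-branching nodes and define edge suffix links and jump links. From these they derive a grammar for the labels, which they read with the real-time algorithm of~\cite{gasieniec}.
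\item Belazzougui and Cunial observed that the reversed CDAWG is itself a grammar for $T$~\cite{bc-cpm}. They reach $O(e^r_T)$ words by searching blindly, that is, by the first letters of labels only. They verify the result by a traversal of this grammar that uses suffix pointers and level ancestor queries~\cite{bc-spire}.
\item Inenaga~\cite{inenaga} removes most of the non-branching nodes and recovers labels by recursion on \emph{fast links}. This supports \texttt{find} in $O(e^r_T)$ words, even on a pointer machine.
\end{itemize}
If one relies on random access alone, the known search time has an extra additive $\log n$~\cite{navarro}; see also~\cite{cleary}. The second mechanism serves to remove this term.

\runin{Main results}
We prove all the bounds in the main theorem of~\cite{takagi} without a second mechanism. The reason is a dichotomy on the number $\ell$ of letters to be read from a label. If $\ell\log\sigma=O(\log n)$, these letters fit in $O(1)$ words and can be stored with the edge. Otherwise $\log n=O(\ell\log\sigma)$, so the search can afford a random access. Our index therefore differs from the L-CDAWG in having no added nodes, no links and no grammar for the labels.

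The ingredients have precedents. The grammar for $T$ is that of~\cite{bc-cpm}; we derive it again and show how to build it in linear time. Belazzougui \emph{et al.}~\cite{bcpt} pack the first $\log_\sigma n$ letters of each grammar variable in a word to speed up extraction. Charging a random access to a long request, while treating short requests separately, is the idea of \emph{bookmarking}~\cite{gagie,cording}. Our contribution is to see that, together, these make label decoding unnecessary.

The proof is in Section~\ref{sec:main}. It uses two published algorithms, both also used in~\cite{takagi}: linear-time CDAWG construction and random access. Two appendices are optional. Appendix~\ref{app:access} proves the random access bound, so that no work is left inside that citation. Appendix~\ref{app:notext} shows that the construction from the CDAWG does not need the text at all.

\section{Preliminaries}

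\subsection{Basic definitions and notations}

\runin{Strings}
The text $T=T[1..n]$, with $n\ge2$, ends with a letter $\$$ that has no other occurrence. Letters are $\lceil\log\sigma\rceil$-bit integers, where $2\le\sigma\le n^{O(1)}$. Patterns are non-empty, $\varepsilon$ is the empty string, and logarithms are binary. We work on a word RAM with $\Theta(\log n)$-bit words. All algorithms are deterministic.

\runin{Maximal repeats}
A substring that occurs at least twice is a \emph{maximal repeat} if adding any letter on either side lowers its number of occurrences. We count $\varepsilon$ as one. Let $e^r_T$ (resp.\ $e^\ell_T$) be the number of substrings $wa$ (resp.\ $aw$) of $T$ with $w$ a maximal repeat and $a$ a letter. Let $\tilde e_T=e^r_T+e^\ell_T$.

\subsection{CDAWGs}

The graph $\CDAWG(T)$ arises from the suffix tree of $T$ by merging the nodes whose strings have the same set of end positions in $T$. The root becomes the \emph{source} and the leaves become the \emph{sink}. There are $e^r_T=O(n)$ edges~\cite{blumer,raffinot}. We write $(u,x,v)$ for an edge from $u$ to $v$ with non-empty label $x$. The \emph{length} of a path is the length of the string it spells. We need three standard properties~\cite{blumer}.
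\begin{description}
\item[(C1)] The graph is acyclic, and every node lies on a source-to-sink path. Every node but the sink has at least two out-edges, and their labels start with distinct letters.
\item[(C2)] The source-to-sink paths spell exactly the $n$ non-empty suffixes of $T$.
\item[(C3)] For every node $v$, the lengths of the paths from the source to $v$ are distinct and form an integer interval $[\lo(v),\hi(v)]$.
\end{description}
The first two are inherited from the suffix tree. For the third, strings with the same end positions are suffixes of one another. Any suffix of intermediate length has those end positions too, and hence is also a node of the tree.

As in~\cite[Section~2.3]{takagi}, $\CDAWG(T)$ is stored in $O(e^r_T\log n+n\log\sigma)$ bits. Each label is a pair of positions in $T$, and $T$ is an array of $\lceil\log\sigma\rceil$-bit letters. The out-edges of a node are sorted by first letter.

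\begin{proposition}[Narisawa \emph{et al.}~\cite{narisawa}]\label{prop:cdawg}
For a text $T$ of length $n$ over an integer alphabet of size $n^{O(1)}$, $\CDAWG(T)$ can be built in $O(n)$ time.
\end{proposition}

\subsection{Straight-line programs}

A \emph{straight-line program} (SLP) is an acyclic grammar in which each variable has one rule, either $X\to a$ or $X\to YZ$. An acyclic grammar with one non-empty rule per variable converts to an SLP in linear time. To do so, give each letter in a rule its own variable, eliminate the rules $X\to Y$ bottom-up by identifying $X$ with $Y$, and split long rules into pairs.

\begin{proposition}[Bille \emph{et al.}~\cite{bille}]\label{prop:access}
Given an SLP with $g$ variables that derives a string of length $n$, one can build in $O(g)$ time a structure of $O(g)$ words that extracts any substring of length $m$ in $O(m+\log n)$ time.
\end{proposition}

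\section{The proposed data structure}\label{sec:main}

\subsection{Outline}

Let $b=\lceil\log n/\log\sigma\rceil$. The \emph{head} of a string $x$ is its prefix of length $\min(|x|,b)$. A head takes at most $b\lceil\log\sigma\rceil\le2(\log n+\log\sigma)$ bits, which is $O(1)$ words. The index has three parts:
\begin{enumerate}
\item the graph $\CDAWG(T)$ with its position pairs, but without $T$;
\item the head of every edge label;
\item the structure of Proposition~\ref{prop:access} for an SLP that derives $T$.
\end{enumerate}

\subsection{Construction of the SLP}

\begin{lemma}\label{lem:slp}
Given $\CDAWG(T)$, an SLP with $O(e^r_T)$ variables that derives $T$ can be built in $O(e^r_T)$ time.
\end{lemma}

\begin{proof}
For a node $v$ other than the source, list the paths from the source to $v$, longest first. Let $F(v)$ be the string of their first letters. By (C2), $F(\mathrm{sink})=T$.

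For an edge $f=(u,x,v)$, define $F(f)$ in the same way from those paths that end with $f$. They are the paths to $u$, each extended by $f$. Hence $F(f)=x[1]$ if $u$ is the source, and $F(f)=F(u)$ otherwise. Their lengths form the interval
\[
I(f)=[\lo(u)+|x|,\ \hi(u)+|x|].
\]
By (C3), the intervals of the in-edges of $v$ partition $[\lo(v),\hi(v)]$. Number these edges $f_1,\dots,f_k$ from the highest interval to the lowest. Then
\[
F(v)=F(f_1)\cdots F(f_k).
\]
These equations form an acyclic grammar for $T$, with one right-hand symbol per edge. We convert it to an SLP.

It remains to find the numbering. One pass in topological order computes $\lo$ and $\hi$. For a node $v$, write each in-edge $f$ into cell $\max I(f)$ of a scratch array $A[1..n]$. Then $f_1=A[\hi(v)]$, and $f_{j+1}=A[\min I(f_j)-1]$ for $j<k$. We read only cells just written, so $A$ is never initialized or cleared, and $v$ costs $O(k)$ time.
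\end{proof}

For example, the CDAWG of $T=\mathtt{abcdbcda\$}$ has two inner nodes. The node $p$ is reached by $\mathtt{a}$, and the node $q$ by $\mathtt{bcd}$, $\mathtt{cd}$ and $\mathtt{d}$. Thus $F(p)=\mathtt{a}$ and $F(q)=\mathtt{bcd}$. The in-edges of the sink have intervals $[9,9]$, $[6,8]$, $[3,5]$, $[2,2]$, $[1,1]$, and give $T=F(p)F(q)F(q)F(p)\,\$$.

\subsection{Pattern matching}

\begin{lemma}\label{lem:label}
For any edge label $x$ and $1\le\ell\le|x|$, the index returns $x[1..\ell]$ in $O(\ell\log\sigma)$ time.
\end{lemma}

\begin{proof}
If $\ell\le b$, read the letters from the head. If $\ell>b$, then $\log n<\ell\log\sigma$. We know a position of $x$ in $T$, so Proposition~\ref{prop:access} extracts the letters in $O(\ell+\log n)=O(\ell\log\sigma)$ time.
\end{proof}

The rest is the classical search of~\cite{blumer}.

\begin{lemma}\label{lem:find}
The index reports the $\occ$ occurrences of a pattern $P$ of length $m$ in $O(m\log\sigma+\occ)$ time.
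\end{lemma}

\begin{proof}
Start at the source with $d=0$. While $d<m$, find by binary search the edge $(u,x,v)$ out of the current node $u$ with $x[1]=P[d+1]$. Let $\ell=\min(|x|,m-d)$, and compare $x[1..\ell]$ with $P[d+1..d+\ell]$. If there is no such edge or the comparison fails, then $P$ does not occur, by (C1) and (C2). Otherwise move to $v$ and add $|x|$ to $d$. By Lemma~\ref{lem:label} a step costs $O(\ell\log\sigma)$, and the values of $\ell$ sum to at most $m$.

Suppose that the search succeeds along a path $\pi$ of length $d\ge m$ that ends at $v$. By (C1), a source-to-sink path spells a string starting with $P$ if and only if it starts with $\pi$. By (C2), the occurrences of $P$ therefore correspond one-to-one to the paths from $v$ to the sink. A path of length $t$ gives the position $n-d-t+1$. We list these paths recursively. The recursion tree has $\occ$ leaves and, by (C1), no node with a single child, so this takes $O(\occ)$ time.
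\end{proof}

\subsection{The main result}

Since $e^r_T\le\tilde e_T$, each bound below implies the corresponding bound in the main theorem of~\cite{takagi}.

\begin{theorem}\label{thm:main}
Every text $T$ of length $n$ has an index of $O(e^r_T\log n)$ bits that finds the occurrences of a pattern of length $m$ in $O(m\log\sigma+\occ)$ time and extracts any substring of length $m$ in $O(m+\log n)$ time. The index can be built in $O(e^r_T)$ time from $\CDAWG(T)$, and in $O(n)$ time from $T$ for integer alphabets of size $n^{O(1)}$. Once it is built, $T$ is no longer needed.
\end{theorem}

\begin{proof}
The graph and the heads take $O(1)$ words per edge. By Lemma~\ref{lem:slp} and Proposition~\ref{prop:access}, the third part takes $O(e^r_T)$ words and construction time, and it answers extraction queries. Lemma~\ref{lem:find} gives pattern matching. Neither query reads $T$.

Each head consists of $O(\log n)$ consecutive bits of the array $T$, so it is copied with $O(1)$ shifts and masks. Thus the construction from $\CDAWG(T)$ takes $O(e^r_T)$ time. If only $T$ is given, we first pack it and apply Proposition~\ref{prop:cdawg}, in $O(n)$ time.
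\end{proof}

\section{Conclusions and further work}

The bounds of the L-CDAWG follow from a grammar for the text and one packed prefix per edge. Lemmas~\ref{lem:label} and~\ref{lem:find} do not depend on which grammar is used.

Our argument spends the factor $\log\sigma$ that the theorem allows, and it needs word operations. It does not give the constant-delay reading of labels that~\cite{takagi} obtains besides its main theorem, the hashing-based $O(m+\occ)$ time of~\cite{bc-spire} for large alphabets, or the pointer machine result of~\cite{inenaga}. Also, Lemma~\ref{lem:slp} touches only $O(e^r_T)$ cells but addresses an array of $n$. Comparison sorting avoids that array in $O(e^r_T\log e^r_T)$ time. It would be interesting to avoid it in deterministic linear time.

\appendix

\section{A proof of Proposition~\ref{prop:access}}\label{app:access}

We use the symmetric centroid decomposition of Ganardi, Je\.z and Lohrey~\cite{gjl}. Shibata \emph{et al.}~\cite{lzbe} combine it with the biased search trees of~\cite{bille}. In place of those trees we use a table of evenly spaced samples, as in~\cite{chen,duyster}.

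\runin{Chains}
Let $w(X)$ be the length of the string derived from $X$, and $c(X)$ the number of occurrences of $X$ in the derivation tree. Discard the variables with $c(X)=0$. Both values lie in $[1,n]$ and are computed in $O(g)$ total time. A rule $X\to YZ$ gives two arcs, from $X$ to $Y$ and from $X$ to $Z$. Call an arc \emph{heavy} if its ends agree in both $\lfloor\log w\rfloor$ and $\lfloor\log c\rfloor$, and \emph{light} otherwise. This is a constant-time test, since $\lfloor\log p\rfloor=\lfloor\log q\rfloor$ exactly when $(p\ \mathrm{xor}\ q)<(p\ \mathrm{and}\ q)$.

The value $w(X)$ is the sum of $w$ over the targets of the arcs leaving $X$, so at most one of these arcs is heavy. Likewise $c(Y)$ is the sum of $c$ over the origins of the arcs entering $Y$, so at most one of those is heavy. A variable with a rule $X\to a$ meets no heavy arc. The heavy arcs therefore partition the other variables into paths, called \emph{chains}, possibly of a single variable. Along any path $w$ decreases and $c$ does not, so a path has at most $2\log n$ light arcs.

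For a chain $X_1,\dots,X_k$, start from $X_1$ and apply the rules of $X_1,\dots,X_k$ in turn. This yields a list of $k+1$ \emph{items}, the targets of the light arcs out of the chain. Each $X_j$ corresponds to a run of at least two consecutive items. Store the first item of each run, and the offset of each item in the string of $X_1$. With $W=w(X_1)$ and $s=\lceil W/(k+1)\rceil$, also store the item covering each multiple of $s$ in $[0,W)$. This takes $O(k)$ time and words, hence $O(g)$ over all chains.

\runin{Locating an offset}
To find the item $Y$ that covers a given offset in $X_j$, convert it to an offset $p$ in $X_1$. Try the items stored for $s\lfloor p/s\rfloor$ and for the next multiple of $s$, if there is one. If neither covers $p$, then $Y$ covers no multiple of $s$, so $w(Y)\le s-1<W/(k+1)$. In that case use binary search, which costs $O(\log(k+1))=O(\log(W/w(Y)))$. As $W<2w(X_j)$, the time in both cases is
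\[
O\bigl(1+\log(w(X_j)/w(Y))\bigr).
\]

\runin{Extraction}
To output a range of the string of $X$, print the letter if the rule is $X\to a$. Otherwise find the first item of $X$ that meets the range, and recurse from left to right on all items that meet it. The first item is stored if the range starts at the beginning of $X$, and is located as above if not.

Each recursive call crosses a light arc, so the depth is $O(\log n)$. Locating is needed only on the branch to the first output letter, where its costs telescope to $O(\log n)$. A call that asks for a proper part of its variable lies on the branch to the first or the last output letter, so there are $O(\log n)$ such calls. Every other call prints a letter or makes at least two calls, so there are fewer than $2m$ of them. The total time is $O(m+\log n)$. \qed

\section{Construction without the text}\label{app:notext}

Theorem~\ref{thm:main} copies the heads from the array $T$. A variant of the index can be built from the graph alone, so the bounds do not depend on how, or whether, $T$ is stored.

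\begin{theorem}
Given only the graph $\CDAWG(T)$, with the first letter and the length of each label, an index with the space and query bounds of Theorem~\ref{thm:main} can be built in $O(e^r_T)$ time.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:slp} needs no other input, and we keep its notation. Choose one out-edge at every node but the sink. Let $t(v)$ be the length of the path from $v$ to the sink along chosen edges. For an edge $f$ entering $v$, let $R(f)$ be the suffix of $T$ of length $\min I(f)+t(v)-1$. We store $t$, $\lo$, and the head of $R(f)$ in place of the head of the label of $f$.

The paths that end with $f$, continued along chosen edges, spell the suffixes of $T$ whose lengths lie in $I(f)+t(v)$. So $F(f)R(f)$ is the suffix of length $\max I(f)+t(v)$. Comparing lengths, the in-edges $f_1,\dots,f_k$ of $v$ satisfy
\[
R(f_j)=F(f_{j+1})R(f_{j+1})\quad(j<k),\qquad R(f_k)=R(f'),
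\]
where $f'$ is the chosen out-edge of $v$. If $v$ is the sink, $R(f_k)=\varepsilon$ instead. The head of a concatenation is computed from the heads of its two factors in $O(1)$ time. Thus we obtain the heads of all strings $F$ in topological order, and then those of all strings $R$ in reverse order, in $O(e^r_T)$ time.

If $m\le b$, run the search of Lemma~\ref{lem:find}. At an edge $f=(u,x,v)$ it needs $x[1]$, which is stored, and $x[j]$ for $2\le j\le\min(|x|,m-d)$. The string $R(f)$ is spelled by the shortest path through $f$ to $v$, continued along chosen edges, with its first letter removed. Hence $x[j]=R(f)[\lo(u)+j-1]$. Since $\lo(u)\le d$, this index is less than $m$, so the letter is in the stored head.

If $m>b$, run the same search blindly, skipping the label comparisons. If an edge is missing, $P$ does not occur. Otherwise we reach a node $v$ by a path of length $d\ge m$, whose string occurs at position $n-d-t(v)+1$. Extract $m$ letters there in $O(m+\log n)=O(m\log\sigma)$ time. If $P$ occurs, we have followed the path $\pi$ of Lemma~\ref{lem:find}. So $P$ occurs exactly when the extracted letters equal $P$, and we then report its occurrences as before.
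\end{proof}

This variant also covers a general ordered alphabet. Every letter in the grammar and the heads comes from an out-edge of the source, so it can be coded by the rank of that edge and decoded by a table lookup.

\end{document}
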